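\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{egm}{Eberhard-Green-Manners Theorem}
\newtheorem*{mtp}{Meeks-Treglown Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\veps}{\varepsilon}

\title{Large subsets with no solution to $x+y=kz$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Erd\H{o}s's problem on the largest sum-free subset of a set of $n$ integers, with $x+y=z$ replaced by an arbitrary homogeneous linear equation in $m\geq 3$ variables. Erd\H{o}s's argument on the circle never yields a proportion larger than $1/m$. We first prove that the optimal proportion is either at most $1/m$ or equal to the maximal logarithmic density of a solution-free subset of $(0,1]$. We then solve this continuous problem for a large family of equations. In particular, for $k=4$ and for every $k\geq 8$, any set of $n$ positive integers has a subset of size at least $n\log(k/2)/\log(k^2/2)$ with no solution to $x+y=kz$, and this constant is best possible. It is transcendental unless $k$ is a power of $2$.
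\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq 3$ and let $c_1,\dots,c_m$ be nonzero integers. A set is called {\em free} if it contains no solution to
\begin{equation}
\label{eq}
c_1x_1+\dots+c_mx_m=0,
\end{equation}
and {\em weakly free} if it contains no solution with pairwise distinct coordinates. The model case is $x+y=kz$, whose free sets are known as {\em $k$-sum-free sets}.

One may first look for large free subsets of $\{1,\dots,n\}$, as Ruzsa did in general \cite{Ru2}. For $x+y=kz$, this question has been closely tied to its continuous analog in $(0,1]$. Chung and Goldwasser \cite{CG} found the maximal Lebesgue measure of a $k$-sum-free subset of $(0,1]$ for $k\geq 4$, and the corresponding result for integers was proved in \cite{BHKLS}. For $k=3$, after a first bound by Matolcsi and Ruzsa \cite{MR}, Plagne and de Roton \cite{PR} showed that the maximal measure is $77/177$. The odd integers do better in that case, so the continuous problem does not always govern the discrete one. Symmetric intervals were recently treated in \cite{HO}.

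A second question, going back to Erd\H{o}s \cite{Er}, asks for a large free subset of an {\em arbitrary} set of integers. Let $\D$ denote either $(0,\infty)$ or $\R\setminus\{0\}$. We write $\kappa$ for the largest constant such that every finite set $A\subset\D\cap\Z$ has a free subset with at least $\kappa|A|$ elements, and $\kappa^*$ for the same constant with weakly free subsets. By considering disjoint unions of dilates, one sees that the size guaranteed in every set of $n$ elements is subadditive in $n$. It is therefore $(\kappa+o(1))n$ in the first case and $(\kappa^*+o(1))n$ in the second.

If $S$ is a measurable free subset of the circle $\T=\R/\Z$ and $t\in\T$ is random, then $\{n\in A: nt\in S\}$ is free and has expected size $|A|$ times the measure of $S$. In this way Erd\H{o}s obtained $\kappa\geq 1/3$ for $x+y=z$. It took almost fifty years to show that nothing better holds \cite{EGM}.

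\begin{egm}
For the equation $x+y=z$, one has $\kappa=\kappa^*=1/3$.
\end{egm}

For $x_1+\dots+x_p=y_1+\dots+y_q$ with $p>q$, the equality $\kappa=1/(p+q)$ was then proved by Eberhard \cite{Eb} when $q=1$, and in general by Jing and Wu \cite{JW}, who also obtained $\kappa^*$ when $p\leq 2q+1$. Lower order terms are studied in \cite{Be}. In all these cases the circle gives the right constant. The general question was raised in \cite{MT}, for sets of nonzero integers.

\begin{mtp}
Determine $\kappa$ for the equations \eqref{eq} which are not translation invariant.
\end{mtp}

To our knowledge, and trivial cases aside, no value of $\kappa$ was known for an equation \eqref{eq} which is not partition regular, such as $x+y=kz$ with $k\geq 3$. By Kneser's theorem, a free subset of $\T$ has measure at most $1/m$. For $x+y=kz$ with $k\geq3$, the maximal measure on the circle is unknown, but it is less than $0.313$ (see \cite{CS,CGG}).

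The circle is, however, not the only source of free sets. For $k\geq 3$, the set
\begin{equation}
\label{Bk}
\bigcup_{j\in\Z}\left(\frac{k^2}{2}\right)^{j}\cdot\left(1,\frac k2\right)
\end{equation}
is $k$-sum-free, and a random dilate of it captures a proportion
$$
\delta_k=\frac{\log(k/2)}{\log(k^2/2)}
$$
of any finite set of positive integers. This tends to $1/2$ as $k$ grows. We are thus led back to the continuous problem, with Lebesgue measure replaced by the dilation invariant measure $d\nu=dx/|x|$. Put $W_T=\{x\in\D: e^{-T}\leq|x|\leq 1\}$ and
$$
\lambda=\sup_B\ \limsup_{T\to\infty}\frac{\nu(B\cap W_T)}{\nu(W_T)},
$$
where $B$ runs over the measurable free subsets of $\D\cap[-1,1]$. Our first result says that, above the threshold $1/m$, this continuous problem gives the exact answer. No congruence condition, Bohr set, or combination of these with intervals can do better.

\begin{thm}
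\label{main}
For every equation \eqref{eq} and both choices of $\D$, one has
$$
\lambda\leq\kappa\leq\kappa^*\leq\max\left(\lambda,\frac1m\right).
$$
In particular, if one of $\lambda,\kappa,\kappa^*$ exceeds $1/m$, then all three are equal.
\end{thm}

The upper bound is witnessed by explicit sets, namely the divisors of $j!$ lying in $\D$, for $j$ large. When some of the $c_i$ add up to zero, we shall see that $\lambda=0$. Theorem \ref{main} therefore contains the upper bounds of \cite{EGM,Eb,JW} quoted above.

Our second result solves the continuous problem, and hence Erd\H{o}s's problem, when one side of the equation is large enough compared to the other.

\begin{thm}
\label{thm2}
Let $\D=(0,\infty)$, $p\geq 2$ and $q\geq 1$. Let $a_1\leq\dots\leq a_p$ and $b_1\leq\dots\leq b_q$ be positive integers, with respective sums $a$ and $b$. There is an explicit number $k_0$, given in \eqref{k0}, such that for every integer $k\geq k_0$ the equation
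$$
a_1x_1+\dots+a_px_p=k(b_1y_1+\dots+b_qy_q)
$$
satisfies
$$
\kappa=\kappa^*=\lambda=\frac{\log(kb_1/a)}{\log\big(k^2b_1b/(a_1a)\big)}>\frac1{p+q}.
$$
\end{thm}

For all these equations, Erd\H{o}s's argument on the circle is thus not optimal. In the model case we obtain the following.

\begin{cor}
Let $k=4$ or $k\geq 8$. Every set of $n$ positive integers has a $k$-sum-free subset with at least $\delta_kn$ elements. Conversely, there are sets of $n$ positive integers in which every subset with more than $(\delta_k+o(1))n$ elements contains distinct $x,y,z$ with $x+y=kz$.
\end{cor}

By the Gelfond--Schneider theorem, $\delta_k$ is transcendental unless $k$ is a power of $2$. Four values of $k$ remain unsettled. For $k=5,6,7$ we only prove $\delta_k\leq\kappa=\lambda\leq 2/5$, and for $k=3$ we only prove $0.2695\ldots=\delta_3\leq\kappa\leq1/3$. For nonzero integers, Theorem \ref{main} applies, but we have only bounds for $\lambda$; they are given at the end of the paper.

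Several ingredients come from earlier work. The separation of a set into a real, a congruence and a toral component, and the use of highly divisible integers, are central in \cite{EGM}. The combination of F{\o}lner sets, random dilates and Fatou's lemma is Eberhard's \cite{Eb}. The compact group in Lemma \ref{local} is a limit object of the kind studied by Szegedy \cite{Sz}. Our sumset estimate rests on Ruzsa's argument \cite{Ru1}, which is also the main tool in \cite{MR,PR}. Sets such as \eqref{Bk} are classical, and the extremal sets of \cite{CG,PR} are truncated variants of them. The new points are the two lemmas of Section \ref{central} and the passage from functions to sets in Section \ref{proofmain}.

\section{Notations and prerequisites}

We write $\mu$ for Lebesgue measure, $\mu_K$ for the Haar probability measure of a compact abelian group $K$, $t\cdot X$ for the dilate of $X$ by $t$, and $e(t)=e^{2\pi it}$. A {\em solution} is a real vector satisfying \eqref{eq}, and ``almost every solution'' refers to Lebesgue measure on this hyperplane. By Fubini's theorem, a measurable set $X\subset(0,\infty)$ satisfies
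\begin{equation}
\label{fubini}
\nu(X)=\int_0^\infty\mu(X\cap[0,t])\,\frac{dt}{t^2}.
\end{equation}

The only additive result that we use without proof is the following.

\begin{lem}[Kneser \cite{Kn}]
\label{kneser}
Let $Y$ and $Z$ be nonempty $\sigma$-compact subsets of a compact abelian group $K$. If $\mu_K(Y+Z)<\mu_K(Y)+\mu_K(Z)$, then $Y+Z$ is a union of cosets of an open subgroup of $K$. In particular, if $K$ is a circle, then $\mu_K(Y+Z)\geq\min(1,\mu_K(Y)+\mu_K(Z))$.
\end{lem}

We need two consequences. The first is Ruzsa's inequality, in a form for which we recall his short argument.

\begin{lem}[Ruzsa \cite{Ru1}]
\label{ruzsa}
Let $Y'\subset Y$ and $Z$ be nonempty compact subsets of $\R$. If $Z$ has diameter $D>0$ and $Y'$ has diameter at most $D$, then
$$
\mu(Y+Z)\geq\mu(Y)+\min\big(D,\mu(Y')+\mu(Z)\big).
$$
\end{lem}

\begin{proof}
We may assume $\{0,D\}\subset Z\subset[0,D]$. Denote by a bar the image in the circle $\R/D\Z$, of length $D$. A class modulo $D$ containing $n\geq1$ points of $Y$ contains at least $n+1$ points of $Y+\{0,D\}$. Every other class in $\overline Y+\overline Z$ contains a point of $Y+Z$. Hence $\mu(Y+Z)\geq\mu(Y)+\mu(\overline Y+\overline Z)$. Since $\mu(\overline Y)\geq\mu(Y')$ and $\mu(\overline Z)=\mu(Z)$, Lemma \ref{kneser} gives the result.
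\end{proof}

\begin{lem}
\label{conv}
Let $K$ be a compact metrizable abelian group. Let $X_1,\dots,X_m$ be measurable subsets of $K$, each meeting every open subgroup in a set of positive measure. If $\one_{X_1}*\dots*\one_{X_m}(0)=0$, then $\sum_i\mu_K(X_i)\leq1$.
\end{lem}

\begin{proof}
Take symmetric neighbourhoods $V_n$ shrinking to $0$. Let $\sigma_n$ be the uniform probability measure on $V_n$ and $\sigma_n'$ its $(m-1)$-fold convolution. The functions $z\mapsto\sigma_n(X_i-z)$ and $z\mapsto\sigma_n'(X_i-z)$ tend to $\one_{X_i}$ in $L^1$, hence almost everywhere after passing to a subsequence. Let $Y_i\subset X_i$ be a $\sigma$-compact set, of the same measure as $X_i$, on which both tend to $1$.

Suppose that $z_i\in Y_i$ and $\sum z_i=0$. Choose $h_1,\dots,h_{m-1}$ independently with law $\sigma_n$ and put $h_m=-h_1-\dots-h_{m-1}$, which has law $\sigma_n'$. For large $n$, with positive probability, $z_i+h_i\in X_i$ for all $i$. This contradicts the vanishing of the convolution. Thus $0\notin Y=Y_1+\dots+Y_m$.

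If $\sum\mu_K(Y_i)>1$, then for some $j\geq2$ we have
$$
\mu_K(Y_1+\dots+Y_j)<\mu_K(Y_1+\dots+Y_{j-1})+\mu_K(Y_j).
$$
By Lemma \ref{kneser}, $Y$ is then a union of cosets of an open subgroup $H$. Each $Y_i$ meets $H$, so $Y$ contains $H$, a contradiction.
\end{proof}

We now record some elementary facts about $\lambda$. A measurable set $R\subset\D$ is called {\em admissible} if the only solution in $(R\cup\{0\})^m$ is the zero vector. Admissible sets are free, and their dilates by elements of $\D$ are admissible. For measurable $B\subset\D$, let $B^*$ be the set of elements of $B$ which are Lebesgue density points of $B$. Then $B\setminus B^*$ is a null set.

\begin{lem}
\label{density}
Let $B\subset C\subset\D$ be measurable sets such that $\mu(C\cap[-\rho,\rho])>0$ for all $\rho>0$. Assume that the solutions in $C^m$ with a coordinate in $B$ form a null set. Then no solution in $(C^*\cup\{0\})^m$ has a coordinate in $B^*$.
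\end{lem}

\begin{proof}
Let $x$ be a counterexample. After renumbering, $x_1\in B^*$, $x_2,\dots,x_n\in C^*$, and the other coordinates vanish. Necessarily $n\geq2$. Fix $h_{n+1},\dots,h_m$ in $C\cap[-\rho,\rho]$, choose $h_2,\dots,h_n$ independently and uniformly in $[-\rho,\rho]$, and define $h_1$ so that $x+h$ is a solution. Each of $h_1,\dots,h_n$ is $O(\rho)$ and has a probability density which is $O(1/\rho)$, uniformly in the fixed variables. For small $\rho$, we therefore have $x+h\in B\times C^{m-1}$ with probability at least $1/2$. Integrating over $h_{n+1},\dots,h_m$ gives a set of solutions of positive measure, contrary to the assumption.
\end{proof}

Let $\lambda_T$ be the supremum of $\nu(R)/\nu(W_T)$ over admissible sets $R\subset W_T$. By inner regularity, it suffices to consider compact sets.

\begin{lem}
\label{window}
One has $\lambda=\limsup_{T\to\infty}\lambda_T$. Moreover, if $\sigma$ is a finite measure with compact support in $\D$ and $\veps>0$, then there is a compact admissible set $R$ with $\sigma(R)\geq(\lambda-\veps)\sigma(\D)$.
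\end{lem}

\begin{proof}
Put $\lambda'=\limsup\lambda_T$. If $B$ is free and its upper density in the definition of $\lambda$ is positive, then Lemma \ref{density} with $C=B$ shows that $B^*$ is admissible. Hence $\lambda\leq\lambda'$.

Conversely, let $S\subset\D\cap[-1,1]$ be compact and admissible. By compactness, $|\sum c_ix_i|$ is bounded below by some $\eta>0$ on the nonzero vectors of $(S\cup\{0\})^m$. Fix $0<u<\min(1,\eta/\sum|c_i|)$. Then $S\cup(u\cdot R)$ is admissible for every compact admissible $R\subset W_T$. As $T$ may be chosen arbitrarily large after $u$, we can make this union occupy a proportion of $W_{T+\log(1/u)}$ as close to $\lambda'$ as we wish. Iterating gives a free set showing that $\lambda\geq\lambda'$.

For the last assertion, suppose that $\sigma$ is supported in $e^{-T_0}\leq|x|\leq e^{T_0}$. Let $R\subset W_T$ be compact and admissible, and choose $u\in\D$ uniformly with respect to $\nu$ in the range $e^{-T_0}\leq|u|\leq e^{T+T_0}$. Each point of the support belongs to $u\cdot R$ with probability
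$$
\frac{\nu(R)}{\nu(W_T)}\cdot\frac{T}{T+2T_0},
$$
which exceeds $\lambda-\veps$ for suitable $T$ and $R$.
\end{proof}

If a nonempty subfamily of the $c_i$ has sum zero, then only the empty set is admissible, and so $\lambda=0$, as announced.

\section{Two central lemmas}
\label{central}

The first lemma is the heart of Theorem \ref{main}. It is a local form of Kneser's inequality for sets of integers.

Let $\mathcal F$ be the space of classes of measurable functions from $\R$ to $[0,1]$, with the weak-$*$ topology of $L^\infty(\R)$. It is compact and metrizable. The {\em profile} of $A\subset\Z$ at scale $N$ is the element of $\mathcal F^{\N}$ formed by the functions
$$
x\longmapsto\one_A\big(d\lfloor Nx/d\rfloor\big),\qquad d=1,2,\dots
$$
A {\em limit profile} is a limit $(g_d)_{d\geq1}$ of profiles of weakly free sets $A_N$ at scale $N$, where $N$ tends to infinity along some sequence of factorials. For every bounded interval $I$ we then have
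\begin{equation}
\label{profile}
\frac dN\,\big|A_N\cap d\Z\cap(N\cdot I)\big|\longrightarrow\int_Ig_d(x)\,dx.
\end{equation}
Thus $g_d(x)$ is the density of $A_N$ among the multiples of $d$ near $Nx$. In particular,
\begin{equation}
\label{sublattice}
g_d\leq\frac dr\,g_r\quad\text{almost everywhere, whenever $r$ divides $d$.}
\end{equation}

\begin{lem}
\label{local}
Let $(g_d)$ be a limit profile. Put $c=|c_1\cdots c_m|$ and
$$
\Omega=\{x\in\R: g_r(x)>0\text{ for all }r\geq1\}.
$$
Then, for every $d\geq1$ and almost every solution $x\in\Omega^m$,
$$
\sum_{i=1}^m g_{dc/|c_i|}(x_i)\leq1.
$$
\end{lem}

\begin{proof}
Fix $d$ and a positive integer $J$. Put $d_i=dc/c_i$ and $M=2mJN$. Every fixed positive integer divides $M$ when $N$ is large. We view
$$
D_i=\{n\in\Z:|n|\leq JN,\ d_in\in A_N\}
$$
as a subset of $\Z/M\Z$, with Fourier coefficients $\widehat D_i(\xi)=M^{-1}\sum_{n\in D_i}e(-\xi n/M)$. If $n_i\in D_i$ and $\sum n_i\equiv0\pmod M$, then $\sum n_i=0$, so that $(d_in_i)_i$ is a solution in $A_N$. Two of its coordinates must be equal. As $m\geq3$, there are only $O(N^{m-2})$ such vectors, whence
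\begin{equation}
\label{count}
\sum_{\xi\in\Z/M\Z}\widehat D_1(\xi)\cdots\widehat D_m(\xi)\longrightarrow0.
\end{equation}

\medskip
\noindent\underline{Step 1}: a limit group.
\smallskip

Fix a nonprincipal ultrafilter on the set of values of $N$. For $\xi=(\xi_N)$ in the ultraproduct of the groups $\Z/M\Z$, let $\varphi_i(\xi)$ be the ultralimit of $\widehat D_i(\xi_N)$. Parseval's identity gives $\sum_\xi|\varphi_i(\xi)|^2\leq1$. Let $\Gamma$ be the subgroup generated by the supports of the $\varphi_i$, by the constant sequence $1$, and by the elements $\tau_r=(M/r)_N$ for $r\geq1$. It is countable. The element $1$ generates a copy of $\Z$, and $\tau_r$ has order $r$. We claim that
\begin{equation}
\label{count2}
\sum_{\xi\in\Gamma}\varphi_1(\xi)\cdots\varphi_m(\xi)=0.
\end{equation}
Indeed, the sets $\{\xi:|\widehat D_1(\xi)|\geq\veps\}$ have at most $\veps^{-2}$ elements. Their ultraproduct is therefore a finite subset of $\Gamma$, and the corresponding part of \eqref{count} has as ultralimit the corresponding part of \eqref{count2}. In either sum the other terms contribute at most $\veps$, by the Cauchy--Schwarz inequality applied to the second and third factors.

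Let $G$ be the compact metrizable group dual to $\Gamma$. Both $\varphi_i$ and $\one_{\{0\}}-\varphi_i$ are positive definite on $\Gamma$, being ultralimits of the Fourier transforms of $D_i$ and of its complement. By Bochner's theorem they are the Fourier transforms of two positive measures with sum $\mu_G$. Hence there is a Borel function $f_i:G\to[0,1]$ with Fourier coefficients $\varphi_i$, and \eqref{count2} reads
\begin{equation}
\label{count3}
f_1*\dots*f_m(0)=0.
\end{equation}

\medskip
\noindent\underline{Step 2}: the fibres.
\smallskip

The element $1\in\Gamma$ defines a character $\pi:G\to\T$. Let $K$ be its kernel, whose dual is $\Gamma/\Z$, and let $K_r$ be the kernel of $\tau_r$ on $K$.

{\em Every open subgroup of $K$ contains some $K_r$.} To see this, suppose that $\xi\in\Gamma$ and $r\xi=j\in\Z$. Since $r$ divides $M$ for large $N$, it divides $j$. Then $\xi-j/r$ is killed by $r$, so it is a multiple of $\tau_r$. The annihilator in $\Gamma/\Z$ of an open subgroup of index $r$ is killed by $r$, and thus consists of multiples of $\tau_r$. This proves the assertion.

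Let $G^0$ be the identity component of $G$. Its annihilator is the torsion subgroup of $\Gamma$. Therefore every $\tau_r$ is trivial on $G^0$, while $\pi(G^0)=\T$. In particular $G=G^0+K$, and $\mu_G$ is the image of $\mu_{G^0}\times\mu_K$ under addition.

Identify $\T$ with $[-1/2,1/2)$. Define $\psi_{i,r}(t)=g_{r|d_i|}(2mJd_it)$ if $|t|\leq1/(2m)$, and $\psi_{i,r}(t)=0$ otherwise. For almost every $y\in G^0$,
\begin{equation}
\label{fibre}
r\int_{K_r}f_i(y+z)\,d\mu_K(z)=\psi_{i,r}(\pi(y)).
\end{equation}
Indeed, the left-hand side depends only on $\pi(y)$, because $G^0\cap K\subset K_r$. As a function on $\T$, its $j$-th Fourier coefficient is
$$
\sum_{s=0}^{r-1}\varphi_i(j+s\tau_r)=\lim_N\frac rM\sum_{n\in D_i,\ r\mid n}e(-jn/M)=\int_\T\psi_{i,r}(t)e(-jt)\,dt,
$$
the last equality coming from \eqref{profile}.

\medskip
\noindent\underline{Step 3}: conclusion.
\smallskip

By \eqref{count3} and Fubini's theorem, for almost every $y\in(G^0)^m$ with $\sum y_i=0$, the sets
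$$
X_i=\{z\in K:f_i(y_i+z)>0\}
$$
satisfy $\one_{X_1}*\dots*\one_{X_m}(0)=0$ in $K$. Put $t_i=\pi(y_i)$, and suppose that $\psi_{i,r}(t_i)>0$ for all $i$ and $r$. By \eqref{fibre}, each $X_i$ meets each $K_r$, hence each open subgroup of $K$, in a set of positive measure. Lemma \ref{conv} and the case $r=1$ of \eqref{fibre} now give
$$
\sum_i\psi_{i,1}(t_i)\leq\sum_i\mu_K(X_i)\leq1.
$$
The vector $(t_i)$ is uniformly distributed on $\{t\in\T^m:\sum t_i=0\}$. The linear change of variables $x_i=2mJd_it_i$ thus proves the lemma for the solutions with $|x_i|\leq J|d_i|$ for all $i$. It remains to let $J$ tend to infinity.
\end{proof}

The second lemma, on which Theorem \ref{thm2} relies, is a sumset inequality for the measure $\nu$. Consider a linear form $P=a_1x_1+\dots+a_px_p$, with $0<a_1\leq\dots\leq a_p$ and $a=\sum a_i$. For a nonempty compact set $X\subset(0,\infty)$, let $P[X]$ be the set of nonzero values of $P$ on $(X\cup\{0\})^p$. Clearly
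\begin{equation}
\label{range}
a_1\cdot X\subset P[X]\subset[a_1\min X,\ a\max X].
\end{equation}
Given a parameter $\theta$, we put
$$
\ell_P=\log\frac a{a_1}\quad\text{and}\quad\gamma_P=\left(1-\frac{a_1}a\right)\left(\frac1\theta-1\right).
$$

\begin{lem}
\label{sumset}
Assume that $a_p/(a_1+a_p)\leq\theta<1$. Put $F(t)=\mu(X\cap[0,t])$, and let $v$ be the least point of $[0,\infty)$ at which $F(t)-\theta t$ is maximal.
\begin{enumerate}
\item[(i)] If $v>0$, then $v\in X$. If moreover $p\geq2$, then $P[X]$ contains the interval $[(a_1+a_p)(1-\theta)v,\ av]$.
\item[(ii)] In all cases,
$$
\nu(P[X])\geq\nu(X)+\gamma_P\,\nu\big(X\cap(v,\infty)\big)+
\begin{cases}
\ell_P&\text{if }v>0,\\
0&\text{if }v=0.
\end{cases}
$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $X_t=(X\cup\{0\})\cap[0,t]$.

\medskip
\noindent\underline{First assertion}.
\smallskip

Let $v>0$. The choice of $v$ gives $F(v)-F(v-y)>\theta y$ for $0<y\leq v$. Since $X$ is closed, $v\in X$. Assume now $p\geq2$. The set $Z=v-X_v$ contains $0$ and $v$, and satisfies $\mu(Z\cap[0,y])>\theta y$ for $0<y\leq v$.

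Let $2\leq j\leq p$ and $0<w\leq a_jv$. The sets $a_j\cdot Z$ and $w-a_1\cdot Z$ meet $[0,w]$ in sets of measure greater than $\theta w$ and $\theta\min(w,a_1v)\geq\theta a_1w/a_j$, respectively. As $\theta(1+a_1/a_j)\geq1$, they intersect. Hence $a_1\cdot Z+a_j\cdot Z$ contains $[0,a_jv]$. Giving the value $v$ to the variables of index $2,\dots,j-1$ and the value $0$ to those of index larger than $j$, and letting $j$ vary, we obtain
$$
a_1\cdot Z+\dots+a_p\cdot Z\supset[0,(a-a_1)v].
$$
This means that $P[X]\supset[a_1v,av]$.

Next let $(a_1+a_p)(1-\theta)v\leq w\leq a_1v$. We have $\mu([0,v]\setminus X)<(1-\theta)v$. The complements of $a_1\cdot X$ and of $w-a_p\cdot X$ in $[0,w]$ thus have total measure less than $(a_1+a_p)(1-\theta)v\leq w$. Therefore $w\in a_1\cdot X+a_p\cdot X\subset P[X]$.

\medskip
\noindent\underline{Second assertion}.
\smallskip

The case $p=1$ is trivial, so let $p\geq2$. Put $H(w)=\mu(P[X]\cap[0,w])$. For $t\geq v$, the number $t'=\max X_t$ is the diameter of $X_t$, and $F(t')=F(t)$. If $t'>0$, we apply Lemma \ref{ruzsa} successively for $j=2,\dots,p$, with
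$$
Y=a_1\cdot X_t+\dots+a_{j-1}\cdot X_t,\qquad Y'=a_1\cdot X_t,\qquad Z=a_j\cdot X_t.
$$
Since $a_1+a_j\geq a_j/\theta$, this gives
\begin{align*}
H(at)&\geq a_1F(t)+\sum_{j=2}^p\min\big(a_jt',(a_1+a_j)F(t)\big)\\
&\geq a_1F(t)+(a-a_1)\min\left(t',\frac{F(t)}\theta\right),
\end{align*}
an inequality which is trivial if $t'=0$. The maximality of $F(v)-\theta v$, compared with the values at $t'$ and at $0$, shows that both $t'$ and $F(t)/\theta$ are at least $v+(F(t)-F(v))/\theta$. Using $a_1+(a-a_1)/\theta=a(1+\gamma_P)$, we get
\begin{equation}
\label{Hat}
H(at)\geq a_1F(v)+(a-a_1)v+a(1+\gamma_P)\big(F(t)-F(v)\big)\qquad(t\geq v).
\end{equation}

Let $V=a_1\cdot(X\cap(0,v])\cup[a_1v,av]$ if $v>0$, and $V=\emptyset$ if $v=0$. By (i) and \eqref{range}, $V\subset P[X]$. Moreover $\mu(V)=a_1F(v)+(a-a_1)v$. With $X''=X\cap(v,\infty)$, we thus have
$$
H(at)\geq\mu(V\cap[0,at])+a(1+\gamma_P)\,\mu(X''\cap[0,t])
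$$
for all $t>0$: this follows from \eqref{Hat} for $t\geq v$, and from $V\subset P[X]$ for $t\leq v$. Dividing by $at^2$ and integrating, we deduce from \eqref{fubini} that
$$
\nu(P[X])\geq\nu(V)+(1+\gamma_P)\nu(X'').
$$
Finally, $\nu(V)=\nu(X\cap(0,v])+\ell_P$ when $v>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proofmain}

Let $\Phi_j$ be the set of positive divisors of $j!$, and $\Psi_j$ the set of divisors of $j!$ in $\D\cap\Z$. The exponent of each prime in $j!$ tends to infinity. Hence, for a fixed $n\in\N$ in the first limit and $n\in\D\cap\Z$ in the second,
\begin{equation}
\label{folner}
\frac{|(n\cdot\Phi_j)\cap\Phi_j|}{|\Phi_j|}\longrightarrow1\quad\text{and}\quad\frac{|(n\cdot\Psi_j)\cap\Psi_j|}{|\Psi_j|}\longrightarrow1.
\end{equation}
Let $\alpha$ be the upper limit, as $j\to\infty$, of the largest proportion of $\Psi_j$ occupied by a weakly free subset. Clearly $\kappa\leq\kappa^*\leq\alpha$. We first use Lemma \ref{local} to pass from integers to a function of a real variable.

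\begin{lem}
\label{fractional}
There is a measurable function $g:\D\to[0,1]$ such that
\begin{equation}
\label{mean}
\limsup_{T\to\infty}\frac1{\nu(W_T)}\int_{W_T}g\,d\nu\geq\alpha
\end{equation}
and, for almost every solution $x\in\D^m$,
\begin{equation}
\label{constraint}
g(x_1)\cdots g(x_m)=0\quad\text{or}\quad g(x_1)+\dots+g(x_m)\leq1.
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be a factorial. Take a weakly free set $S\subset\Psi_j$, choose $u$ uniformly in $\Psi_j$, and put $A=\{n\in\D\cap\Z:nu\in S\}$. This random set is weakly free. By \eqref{folner}, we can choose $j$ and $S$ so that each $n\in\D\cap\Z$ with $|n|\leq N^2$ belongs to $A$ with probability at least $\alpha-1/N$.

The profile of $A$ at scale $N$ is a random element of the compact metrizable space $\mathcal F^\N$. Along a subsequence of values of $N$, its law converges weakly to a probability measure $\Prob$. Any neighbourhood of a point of the support of $\Prob$ has positive probability for all large $N$ in this subsequence. Therefore every point $\omega=(g_d)$ of the support is a limit profile.

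We represent the class $g_d$ by the function $\limsup_n n\int_x^{x+1/n}g_d$, which is jointly measurable in $(\omega,x)$. If $\chi\geq0$ is continuous with compact support in $\D$, then $\int g_d\chi$ depends continuously on $\omega$, and so $\E\int g_d\chi\geq\alpha\int\chi$. It follows that $\E\,g_d(x)\geq\alpha$ for almost every $x\in\D$.

Now put
$$
\bar g_j=\frac1{|\Phi_j|}\sum_{d\in\Phi_j}g_d.
$$
These functions of $(\omega,x)$ are bounded in $L^2$ of the product of $\Prob$ with a finite measure on $\D$ equivalent to $\mu$. By weak compactness and Mazur's lemma, there are convex combinations $\tilde g_j$ of the $\bar g_i$, $i\geq j$, which converge for almost every $(\omega,x)$ to a function $g$ with values in $[0,1]$. By bounded convergence, $\E\,g(x)\geq\alpha$ for almost every $x\in\D$. By Fatou's lemma, the left-hand side of \eqref{mean}, with $T$ restricted to integers, has expectation at least $\alpha$. We may therefore fix $\omega$ in the support of $\Prob$ such that \eqref{mean} holds and $\tilde g_j(x)\to g(x)$ for almost every $x$.

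Let $\Omega$ be as in Lemma \ref{local}. By \eqref{sublattice}, for almost every $x\notin\Omega$ there is an $r$ such that $g_d(x)=0$ for all multiples $d$ of $r$. By \eqref{folner}, we then have $\bar g_j(x)\to0$, so that $g(x)=0$. On the other hand, we may average the inequality of Lemma \ref{local} over $d\in\Phi_j$. Using \eqref{folner} with $n=c/|c_i|$, we obtain
$$
\bar g_j(x_1)+\dots+\bar g_j(x_m)\leq1+o(1)
$$
for almost every solution $x\in\Omega^m$. The same holds for $\tilde g_j$, and \eqref{constraint} follows.
\end{proof}

The constant function $1/m$ satisfies \eqref{constraint}, and so does the indicator function of any free set. It remains to show that no function does better than both of these. For this we complete a high level set of $g$ by a nearly optimal free part of a low level set.

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{window}, applied to the counting measure of a finite set, gives $\lambda\leq\kappa$. We must prove that $\alpha\leq\max(\lambda,1/m)$. Let $g$ be as in Lemma \ref{fractional}, and put
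$$
B_t=\{x\in\D:g(x)>t\},\qquad\beta_T(t)=\frac{\nu(B_t\cap W_T)}{\nu(W_T)}.
$$
We claim that, for $1/m<t<1$ and $s=(1-t)/(m-1)$,
\begin{equation}
\label{level}
\limsup_{T\to\infty}\big((1-\lambda)\beta_T(t)+\lambda\beta_T(s)\big)\leq\lambda.
\end{equation}

Note that $0<s<t$. If $B_s$ is null in a neighbourhood of $0$, then $\beta_T(t)$ and $\beta_T(s)$ tend to $0$, and \eqref{level} holds. Otherwise, observe that a solution in $B_s^m$ with a coordinate in $B_t$ satisfies $\sum g(x_i)>t+(m-1)s=1$, and thus violates \eqref{constraint}. By Lemma \ref{density}, no solution in $(B_s^*\cup\{0\})^m$ has a coordinate in $B_t^*$. It follows that
$$
B_t^*\cup(B_s^*\cap R)
$$
is admissible whenever $R$ is. Choose $R$ by Lemma \ref{window}, with $\sigma$ the restriction of $\nu$ to $(B_s\setminus B_t)\cap W_T$. Intersecting with $W_T$ and letting $\veps$ tend to $0$, we get
$$
\beta_T(t)+\lambda\big(\beta_T(s)-\beta_T(t)\big)\leq\lambda_T.
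$$
Since $\limsup\lambda_T=\lambda$, this proves \eqref{level}.

The mean of $g$ over $W_T$ is $\int_0^1\beta_T(t)\,dt$. By \eqref{mean}, there is a sequence of values of $T$ tending to infinity along which
$$
\int_0^{1/m}\beta_T(t)\,dt\to I_0,\qquad\int_{1/m}^1\beta_T(t)\,dt\to I_1,\qquad I_0+I_1\geq\alpha.
$$
We have $I_0\leq1/m$ and, as $\beta_T$ is nonincreasing, $I_1\leq(m-1)I_0$. Integrating \eqref{level} over $1/m<t<1$, Fatou's lemma yields
\begin{equation}
\label{integrated}
(1-\lambda)I_1+(m-1)\lambda I_0\leq\frac{m-1}m\,\lambda.
\end{equation}

\medskip
\noindent\underline{Case 1}: $\lambda\geq1/m$.
\smallskip

The left-hand side of \eqref{integrated} equals
$$
\frac{m-1}m(I_0+I_1)+\left(\lambda-\frac1m\right)\big((m-1)I_0-I_1\big).
$$
The second term is nonnegative, so $\alpha\leq I_0+I_1\leq\lambda$.

\medskip
\noindent\underline{Case 2}: $\lambda<1/m$.
\smallskip

Here $(m-1)\lambda<1-\lambda$, and \eqref{integrated} gives
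$$
(1-\lambda)I_1\leq(m-1)\lambda\left(\frac1m-I_0\right)\leq(1-\lambda)\left(\frac1m-I_0\right).
$$
Hence $\alpha\leq I_0+I_1\leq1/m$.
\end{proof}

\section{The explicit values: proof of Theorem \ref{thm2}}

Let $\D=(0,\infty)$, $P=a_1x_1+\dots+a_px_p$ and $Q=b_1y_1+\dots+b_qy_q$, so that our equation is $P(x)=kQ(y)$. We define $\theta$ by
$$
1-\theta=\min\left(\frac{a_1}{a_1+a_p},\ \frac{b_1}{b_1+b_q},\ \frac{ab_1}{(a_1+a_p)b}\right).
$$
Then Lemma \ref{sumset} applies to both $P$ and $Q$. We put
$$
\ell=\ell_P+\ell_Q,\qquad\gamma=\gamma_P+\gamma_Q,\qquad h=\log\frac{kb_1}a,
$$
and, noting that $\gamma>0$ because $p\geq2$,
\begin{equation}
\label{k0}
k_0=\frac a{b_1}\,e^{\ell/\gamma}.
\end{equation}
Thus $k\geq k_0$ is equivalent to $h\geq\ell/\gamma$.

\begin{lem}
\label{bounds}
If $h>0$, then
$$
\frac1{2+\ell/h}\leq\lambda\leq\frac1{2+\min(\gamma,\ell/h)}.
$$
\end{lem}

\begin{proof}
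Let $\Lambda=e^{2h+\ell}=k^2b_1b/(a_1a)$ and $B=\bigcup_{j\in\Z}\Lambda^j\cdot(1,e^h)$. Looking at the largest variable, we see that the values of $P$ on $B^p$ lie in the intervals $\Lambda^j\cdot(a_1,kb_1)$, and the values of $kQ$ on $B^q$ in the intervals $\Lambda^j\cdot(kb_1,\Lambda a_1)$. These intervals are disjoint, so $B$ is free. This gives the lower bound.

For the upper bound, let $R\subset W_T$ be a nonempty compact admissible set, and put $r=\max(a/a_1,b/b_1)>1$. Cut $R$ at each of its gaps $(x,x')$ with $x'>rx$. This partitions $R$ into finitely many compact sets, which we call {\em blocks}.

By \eqref{range}, the sets $P[X]$ attached to distinct blocks $X$ are disjoint, and so are the sets $k\cdot Q[X]$. Since $R$ is admissible, no set of the first kind meets one of the second kind. All of them lie in $[a_1e^{-T},kb]$. Therefore
\begin{equation}
\label{packing}
\sum_X\big(\nu(P[X])+\nu(Q[X])\big)\leq T+\log\frac{kb}{a_1}.
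\end{equation}

Fix a block $X$, and let $v$ be the point given by Lemma \ref{sumset}. It is the same for $P$ and for $Q$. If $v=0$, part (ii) of that lemma gives
$$
\nu(P[X])+\nu(Q[X])\geq(2+\gamma)\nu(X).
$$
Suppose now that $v>0$. Our choice of $\theta$ ensures that $(a_1+a_p)(1-\theta)\leq a/r$. By part (i), $P[X]$ contains $[av/r,av]$. As $R$ is admissible, $kb_1\cdot R$ avoids this interval, that is,
$$
R\cap\left[\frac{e^{-h}v}r,\ e^{-h}v\right]=\emptyset.
$$
No block can have points on both sides of this interval. Since $v\in X$, we get $X\subset(e^{-h}v,\infty)$, whence $\nu(X\cap(0,v])\leq h$. Part (ii) now gives
\begin{align*}
\nu(P[X])+\nu(Q[X])&\geq2\nu(X)+\gamma\,\nu\big(X\cap(v,\infty)\big)+\ell\\
&\geq2\nu(X)+\gamma\,\nu\big(X\cap(v,\infty)\big)+\frac\ell h\,\nu\big(X\cap(0,v]\big).
\end{align*}
In both cases the left-hand side is at least $(2+\min(\gamma,\ell/h))\nu(X)$. Summing over the blocks and using \eqref{packing}, we find
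$$
\big(2+\min(\gamma,\ell/h)\big)\nu(R)\leq T+\log\frac{kb}{a_1}.
$$
Lemma \ref{window} then gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $k\geq k_0$, then $h>0$ and $\ell/h\leq\gamma$. The two bounds of Lemma \ref{bounds} coincide, so that
$$
\lambda=\frac h{2h+\ell}=\frac{\log(kb_1/a)}{\log\big(k^2b_1b/(a_1a)\big)}.
$$
Since $\theta\geq1/2$, we have $\gamma_P<1\leq p-1$ and $\gamma_Q\leq q-1$. Hence $2+\ell/h<p+q$, that is, $\lambda>1/(p+q)$. Theorem \ref{main} gives $\kappa=\kappa^*=\lambda$.
\end{proof}

\begin{proof}[Proof of the Corollary]
For $x+y=kz$ we have $\theta=\gamma=1/2$, $\ell=\log2$ and $h=\log(k/2)$. Thus $k_0=8$, and Theorem \ref{thm2} covers every $k\geq8$.

Let $k=4$. Lemma \ref{bounds} gives $\lambda\geq\delta_4=1/3$. If $R$ is admissible, then $R$, $2\cdot R$ and $4\cdot R$ are pairwise disjoint, because $(2z,2z,z)$ and $(4z,0,z)$ are solutions. Hence $\lambda\leq1/3$, and Theorem \ref{main} gives $\kappa=\kappa^*=1/3$.
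\end{proof}

We finish with the partial results stated in the introduction. For $k=5,6,7$, Lemma \ref{bounds} gives $1/3<\delta_k\leq\lambda\leq2/5$, so that $\kappa=\kappa^*=\lambda$ by Theorem \ref{main}. We expect this common value to be $\delta_k$, but we have not proved it. For $k=3$, Lemma \ref{bounds} gives $\lambda\geq\delta_3$. The sets $R$, $2\cdot R$ and $3\cdot R$ are pairwise disjoint when $R$ is admissible, so $\lambda\leq1/3$, and therefore $\delta_3\leq\kappa\leq1/3$.

Finally, let $\D=\R\setminus\{0\}$ and $k\geq8$. The set $B=\bigcup_{j\in\Z}(-k)^j\cdot(1,k/2)$ is $k$-sum-free. Indeed, if $x,y\in B$ and $|y|\leq|x|$, we may assume after a dilation that $1<x<k/2$. Then $1/2<x+y<k$, and this interval does not meet $k\cdot B=-B$. Hence $\lambda\geq\log(k/2)/\log(k^2)\geq1/3$. Theorem \ref{main} and the Corollary now show that, for sets of nonzero integers,
$$
\frac{\log(k/2)}{\log(k^2)}\leq\kappa=\kappa^*=\lambda\leq\frac{\log(k/2)}{\log(k^2/2)}.
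$$

\end{document}
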